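\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}

\newtheorem{de}{Definition}
\newtheorem{thm}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\newtheorem{rem}[de]{Remark}

\newcommand{\T}{\mathrm{T}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\Tq}[1]{\T\gn{#1}}
\newcommand{\nn}{{\sim}}
\newcommand{\pr}[1]{\mathsf{#1}}
\newcommand{\Core}{\mathsf{Core}}
\newcommand{\Sent}{\mathsf{Sent}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathfrak{M}}
\allowdisplaybreaks

\begin{document}
\title{How compositional can Kripkean truth\\ with an adequate conditional be?}
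\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stern has equipped Kripke's theory of truth with Nelson's conditional, which respects the deduction theorem, by means of a fixed-point theorem for compact admissibility conditions. In this paper we construct fixed points without compactness and determine exactly which compositional and iteration principles can hold throughout the resulting structures. There are four maximal sets of principles. Three are realized over every base structure. The fourth is realized over every locally finite base structure, but not over all. In particular, truth can commute with both quantifiers, but it cannot then be closed under modus ponens. This proves one fixed-point claim announced by Stern and refutes another. We also determine the complexity of two of the minimal fixed points, which turn out not to be analytical.
\end{abstract}

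\section{Introduction}
The construction of \citet{kri75} yields models in which each sentence $\varphi$ has the same truth value as $\Tq\varphi$, but the strong Kleene logic of these models offers no connective fit for conditional proof. \citet{vis89} asked whether one can add the implication of Nelson's logic $\pr{N3}$, as interpreted by \citet{tho69}, and \citet{ste24} has shown that one can. In his Kripkean supervaluation structures a conditional is evaluated over the admissible extensions of the current interpretation of $\T$. The deduction theorem holds, and truth is naive at the least interpretation. Curry's paradox prevents it from being naive at all the others. Since reasoning under an assumption takes place at those others, much depends on how truthlike $\T$ can be made throughout the structure.

Stern's fixed-point theorem assumes that the admissibility condition is compact. This excludes the conditions that make truth commute with the quantifiers, and he obtains only one direction of each quantifier law. He announces, leaving the proof to a sequel, that fixed points still exist if admissible interpretations have to be $\omega$-complete and to contain witnesses. The announcement covers both $\pr{N3}$ and the strong Kleene logic of naive truth \citep[Section~7 and Appendix~B]{ste24}. We are not aware of a published proof.

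In this paper we answer the general question of which this is an instance. Take both directions of the compositional laws for $\neg,\wedge,\rightarrow,\forall$ and of the iteration laws for $\T$. We determine, for every subset of these principles, whether some Kripkean structure validates it (Theorem~\ref{main}). The simplest laws, which we call the core, can always be had. Beyond the core there are exactly four maximal options:
\begin{enumerate}[label=(\arabic*)]
\item truth commutes with both quantifiers and iterates freely;
\item truth commutes with both quantifiers and satisfies conditional introduction;
\item truth is closed under modus ponens, commutes with $\exists$, and allows an iterated $\T$ to be removed;
\item truth commutes with all the connectives, including the conditional.
\end{enumerate}
Options (1)--(3) are available over every interpretation of the truth-free language, and all three involve non-compact conditions. Option (4) is available under a finiteness assumption that covers all classical and strong Kleene ground models, and we show that this assumption cannot be omitted. Each set of principles listed by Stern is properly contained in one of the four. His announcement turns out to be correct for the logic of naive truth and incorrect for $\pr{N3}$ (Corollary~\ref{sat}). Finally, we improve his $\Pi^1_1$ lower bound to an exact classification for two of the minimal fixed points (Theorem~\ref{cplx}).

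Classifications of this kind go back to \citet{fs87}, and \citet{lr12} carried one out in intuitionistic logic. These authors ask for consistency over a base theory in which truth is closed under modus ponens. We ask for standard models with a naive root, treat modus ponens as optional, and have a strong negation in the language. Our impossibility proofs are variations on Curry's paradox and on the $\omega$-inconsistency theorem of \citet{mcg85}. Evaluating a conditional over a space of Kripkean fixed points, as we do for option (1), is familiar from \citet{lei19} and \citet{fnd23}. The latter obtain compositional truth for the conditional-free language, whereas we need naivity for sentences with conditionals as well. Supervaluational truth over intuitionistic Kripke structures is studied by \citet{dop25}. The framework used below, and the idea of obtaining a monotone jump by fixing the admissible interpretations in advance, are Stern's.

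\paragraph{Plan of the paper}
Section~\ref{sks} sets up the semantics. Section~\ref{princ} lists the truth principles and states the classification. The fixed points are constructed in Section~\ref{exist}. In Section~\ref{limits} we show that nothing more can be had, complete the proof of the classification and apply it to Stern's admissibility conditions. Section~\ref{complexity} is devoted to complexity.

\section{Strong Kleene Supervaluation}\label{sks}
Let $\La$ be a first-order language with identity, the constant $0$, a symbol for every primitive recursive function, and at most countably many further predicates. Its logical vocabulary is $\neg,\wedge,\rightarrow,\forall$. We define $\leftrightarrow$ as usual and set
\[
\varphi\vee\psi:=\neg(\neg\varphi\wedge\neg\psi),\qquad \exists x\varphi:=\neg\forall x\neg\varphi,\qquad \bot:=(0=1),\qquad \nn\varphi:=\varphi\rightarrow\bot .
\]
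The language $\La_\T$ adds a unary predicate $\T$, and $\Sent$ is the set of its sentences. Expressions are identified with their G\"odel numbers. We write $\bar n$ for the numeral of $n$, $\gn\varphi$ for the numeral of $\varphi$, and $\val(t)$ for the value of a closed term $t$. A \emph{literal} is an atomic sentence or its negation. A \emph{conditional literal} is a sentence of the form $\varphi\rightarrow\psi$ or $\neg(\varphi\rightarrow\psi)$.

\begin{de}[Base structure]
A base structure is a triple $\M=(\omega,X,\sqsubseteq)$. Here $X$ is a non-empty set of interpretations of $\La$ over $\omega$. Each of them treats identity and the function symbols in the standard way and gives every further predicate a disjoint extension and anti-extension. The relation $\sqsubseteq$ is a preorder on $X$ along which extensions and anti-extensions grow. $\M$ is locally finite iff $\{J'\mid J\sqsubseteq J'\}$ is finite for every $J\in X$.\footnote{The arithmetical domain is a convenience. The existence results of Section~\ref{exist} use only that sentences are objects and that every object has a name.}
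\end{de}

\begin{de}[Valuation, Truth]\label{truth}
A valuation is a function $g:X\rightarrow\mathcal P(\Sent)$ such that $J\sqsubseteq J'$ implies $g(J)\subseteq g(J')$. Under pointwise inclusion $\leq$ the valuations form a complete lattice, whose least element we denote by $\emptyset$. Let $Y$ be a set of valuations and $g$ any valuation. For $w=(J,g)$ we define $w\Vdash_Y\varphi$, omitting the subscript. An $\La$-literal is true at $w$ iff it is true according to $J$, and
\begin{align*}
&w\Vdash\T t&&\text{iff }\val(t)\in g(J);\\
&w\Vdash\neg\T t&&\text{iff }\val(t)\text{ is a sentence whose negation is in }g(J);\\
&w\Vdash\neg\neg\varphi&&\text{iff }w\Vdash\varphi;\\
&w\Vdash\varphi\wedge\psi&&\text{iff }w\Vdash\varphi\text{ and }w\Vdash\psi;\\
&w\Vdash\neg(\varphi\wedge\psi)&&\text{iff }w\Vdash\neg\varphi\text{ or }w\Vdash\neg\psi;\\
&w\Vdash\forall x\varphi&&\text{iff }w\Vdash\varphi(\bar n)\text{ for all }n;\\
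&w\Vdash\neg\forall x\varphi&&\text{iff }w\Vdash\neg\varphi(\bar n)\text{ for some }n;\\
&w\Vdash\varphi\rightarrow\psi&&\text{iff }(J',h)\Vdash\varphi\text{ implies }(J',h)\Vdash\psi,\text{ for all }J'\sqsupseteq J,\ g\leq h\in Y;\\
&w\Vdash\neg(\varphi\rightarrow\psi)&&\text{iff }w\Vdash\varphi\text{ and }w\Vdash\neg\psi.
\end{align*}
The jump $\theta_Y$ is given by $\theta_Y(g)(J):=\{\varphi\in\Sent\mid (J,g)\Vdash_Y\varphi\}$.
\end{de}

Deleting all mention of valuations from these clauses defines truth in $\M$ for $\La$-sentences. Let $b(J)$ be the set of $\La$-sentences true at $J$ in this sense. A valuation $g$ is \emph{consistent} iff no $g(J)$ contains a sentence together with its negation. It is \emph{basic} iff it is consistent and $g(J)\cap\La\subseteq b(J)$ for all $J$. The set of basic valuations is $\B$, and $b\in\B$. Relative to $Y$, we call $g$ \emph{sound} iff $g\leq\theta_Y(g)$, and \emph{bounded} iff $g\leq h$ for some $h\in Y$.

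\begin{lem}\label{basic}
Let $Y\subseteq\B$.
\begin{enumerate}[label=(\roman*)]
\item $\theta_Y$ is a monotone operation on valuations, and $\theta_Y(g)$ depends on $Y$ only through $\{h\in Y\mid g\leq h\}$.
\item If $g$ is bounded, then $\theta_Y(g)$ is basic and $\theta_Y(g)(J)\cap\La=b(J)$ for all $J$.
\item If $g$ is not bounded, then $\theta_Y(g)$ is inconsistent.
\end{enumerate}
\end{lem}
\begin{proof}
Here and below, inductions on $\varphi$ treat $\varphi$ and $\neg\varphi$ together. Such an induction shows that truth persists when $J$ and $g$ increase, and that only members of $Y$ above $g$ are consulted. This gives (i). The second claim of (ii) follows by induction for all bounded $g$ at once; boundedness ensures that the clause for $\rightarrow$ is not vacuous. For $h\in Y$, induction shows that $\theta_Y(h)$ is consistent, since $(J,h)$ is among the pairs consulted for a conditional at $(J,h)$. By monotonicity the same holds for bounded $g$. In case (iii) both $0=0\rightarrow\bot$ and its negation are true.
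\end{proof}

So $\theta_Y$ always has a minimal, that is, least, fixed point. The difficulty is to ensure that it is consistent and belongs to $Y$.

\begin{de}[Kripkean structure]\label{kripkean}
Let $Y\subseteq\B$. The points of $Y$ are the members of $X\times Y$, ordered componentwise. A sentence is valid in $Y$ iff it is true at all points. $Y$ is a Kripkean structure over $\M$ iff it has a least element $f$ and $\theta_Y(f)=f$.
\end{de}

The points form a constant domain Kripke model for $\pr{N3}$, so the deduction theorem holds for preservation of truth at all points. The equation $\theta_Y(f)=f$ says that $\varphi$ and $\Tq\varphi$ have the same truth value at each $(J,f)$, for every sentence $\varphi$. By Lemma~\ref{basic}(i), whenever $\theta_Y(f)=f\in Y$, the set $\{g\in Y\mid f\leq g\}$ is a Kripkean structure.

\begin{rem}
Stern specifies accessibility by an admissibility condition $\Phi$. For basic $g$ he requires that $h\in\Phi(g)$ implies $g\leq h$, and that $g\leq h$ implies $\Phi(h)\subseteq\Phi(g)$. If accessibility is reflexive, as it is in his supervaluation structures, it must therefore coincide with $\leq$. Conversely, every $Y\subseteq\B$ gives rise to the condition $\Phi(g)=\{h\in Y\mid g\leq h\}$. Hence Definition~\ref{kripkean} captures exactly his Kripkean supervaluation structures, and we may identify an admissibility condition with the set of valuations it admits.
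\end{rem}

\section{Truth Principles}\label{princ}
The laws $\Tq\varphi\wedge\Tq{\neg\varphi}\rightarrow\bot$ and $\Tq{\neg\varphi}\leftrightarrow\neg\Tq\varphi$ are valid in every $Y\subseteq\B$. We state the remaining principles as schemata. Since the domain is standard, nothing would change if we quantified over codes instead. As usual, $\gn{\varphi(\dot x)}$ is a term whose value at $n$ is $\varphi(\bar n)$. The following principles make up $\Core$:
\begin{align*}
&(\pr{C1})&&\Tq\varphi\leftrightarrow\varphi,\quad\text{for $\La$-sentences }\varphi;\\
&(\pr{C2})&&\Tq{\varphi(s)}\leftrightarrow\Tq{\varphi(t)},\quad\text{for closed terms with }\val(s)=\val(t);\\
&(\pr{C3})&&\Tq{\neg\neg\varphi}\leftrightarrow\Tq\varphi;\\
&(\pr{C4})&&\Tq{\varphi\wedge\psi}\leftrightarrow\Tq\varphi\wedge\Tq\psi;\\
&(\pr{C5})&&\Tq{\neg(\varphi\wedge\psi)}\leftrightarrow\Tq{\neg\varphi}\vee\Tq{\neg\psi};\\
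&(\pr{C6})&&\Tq{\forall x\varphi}\rightarrow\forall x\,\Tq{\varphi(\dot x)};\\
&(\pr{C7})&&\exists x\,\Tq{\neg\varphi(\dot x)}\rightarrow\Tq{\neg\forall x\varphi};\\
&(\pr{C8})&&\Tq{\neg(\varphi\rightarrow\psi)}\rightarrow\Tq\varphi\wedge\Tq{\neg\psi}.
\end{align*}
The two directions of a biconditional may be counted as separate principles. There remain the converses of $\pr{C6}$--$\pr{C8}$, the laws for the conditional, and the iteration laws, in which $t$ is any closed term:
\begin{align*}
&(\pr U)&&\forall x\,\Tq{\varphi(\dot x)}\rightarrow\Tq{\forall x\varphi};\\
&(\pr E)&&\Tq{\neg\forall x\varphi}\rightarrow\exists x\,\Tq{\neg\varphi(\dot x)};\\
&(\pr N)&&\Tq\varphi\wedge\Tq{\neg\psi}\rightarrow\Tq{\neg(\varphi\rightarrow\psi)};\\
&(\pr K)&&\Tq{\varphi\rightarrow\psi}\rightarrow(\Tq\varphi\rightarrow\Tq\psi);\\
&(\pr I)&&(\Tq\varphi\rightarrow\Tq\psi)\rightarrow\Tq{\varphi\rightarrow\psi};\\
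&(\pr R^+)&&\T t\rightarrow\Tq{\T t};\qquad\qquad(\pr R^-)\quad\neg\T t\rightarrow\Tq{\neg\T t};\\
&(\pr D^+)&&\Tq{\T t}\rightarrow\T t;\qquad\qquad(\pr D^-)\quad\Tq{\neg\T t}\rightarrow\neg\T t.
\end{align*}

A principle other than $\pr I$ is valid in $Y$ iff every set $g(J)$ with $g\in Y$ has the corresponding closure property. For instance, $\pr K$ expresses closure under modus ponens and $\pr U$ closure under the $\omega$-rule. We say that $g$ \emph{satisfies} the principle if all the sets $g(J)$ have this property. By contrast, $\pr I$ is a condition on $Y$ as a whole. It is valid iff for all $g\in Y$ and $J\in X$:
\begin{equation}\label{Icond}
\text{if }(\varphi\rightarrow\psi)\notin g(J),\text{ then }\varphi\in h(J')\text{ and }\psi\notin h(J')\text{ for some }J'\sqsupseteq J,\ g\leq h\in Y.
\end{equation}
This condition is preserved under unions of sets $Y$. For every set $\Gamma$ of principles there is thus a largest set $Y_\Gamma\subseteq\B$ that validates $\Gamma$. It is the most liberal admissibility condition that enforces $\Gamma$. If $\Gamma\subseteq\Gamma'$, then $Y_{\Gamma'}\subseteq Y_\Gamma$.

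Consider the following four pairwise incomparable sets:
\begin{align*}
\Gamma_1&:=\Core\cup\{\pr U,\pr E,\pr R^+,\pr R^-,\pr D^+,\pr D^-\},&
\Gamma_2&:=\Core\cup\{\pr U,\pr E,\pr I\},\\
\Gamma_3&:=\Core\cup\{\pr N,\pr K,\pr E,\pr D^+,\pr D^-\},&
\Gamma_4&:=\Core\cup\{\pr N,\pr K,\pr I\}.
\end{align*}

\begin{thm}[Classification]\label{main}
Let $\Gamma$ be any set of the principles above.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\Gamma$ is contained in $\Gamma_1$, $\Gamma_2$ or $\Gamma_3$ and $\M$ is arbitrary, or that $\Gamma\subseteq\Gamma_4$ and $\M$ is locally finite. Then the minimal fixed point $f$ of $\theta_{Y_\Gamma}$ belongs to $Y_\Gamma$, and $\{g\in Y_\Gamma\mid f\leq g\}$ is a Kripkean structure over $\M$ that validates $\Gamma$.
\item If $\Gamma$ is contained in none of $\Gamma_1,\dots,\Gamma_4$, then no Kripkean structure over any base structure validates $\Gamma$.
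\item A set $\Gamma\supseteq\Core$ is validated by some Kripkean structure over every base structure iff it is contained in $\Gamma_1$, $\Gamma_2$ or $\Gamma_3$.
\end{enumerate}
\end{thm}

For comparison, \citet[Section~7]{ste24} lists $\pr{C3}$--$\pr{C7}$ together with the iteration laws for one of his admissibility conditions, and $\pr{C3}$--$\pr{C8}$ together with $\pr N$ and $\pr K$ for another. The first set is properly contained in $\Gamma_1$, the second in both $\Gamma_3$ and $\Gamma_4$.

\section{Kripkean Truth Structures without Compactness}\label{exist}
We begin with the properties that values of the jump have whichever valuations are admitted.

\begin{lem}\label{jump}
Let $Y\subseteq\B$ and let $g$ be bounded.
\begin{enumerate}[label=(\roman*)]
\item $\theta_Y(g)$ satisfies $\Core$, $\pr U$, $\pr E$ and $\pr N$. It satisfies $\pr K$ if $g\in Y$. It satisfies $\pr D^\pm$ if $g$ is sound, and $\pr R^\pm$ if $\theta_Y(g)=g$.
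\item If $A\supseteq Y$ is a set of bounded valuations, then $\{\theta_Y(g)\mid g\in A\}$ validates $\pr I$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) $\pr{C1}$ is Lemma~\ref{basic}(ii), and $\pr{C2}$ holds because truth depends on closed terms only through their values. The other claims are read off Definition~\ref{truth}.

(ii) If $(\varphi\rightarrow\psi)\notin\theta_Y(g)(J)$, then there are $J'\sqsupseteq J$ and $g\leq h\in Y$ with $\varphi\in\theta_Y(h)(J')$ and $\psi\notin\theta_Y(h)(J')$. As $h\in A$ and $\theta_Y(g)\leq\theta_Y(h)$, this verifies \eqref{Icond}.
\end{proof}

\subsection{Supported valuations}
The principle $\pr U$ is not preserved under unions of chains, so the limit stages of the iteration of $\theta_Y$ need not be admissible. We show that they can nevertheless be extended to admissible valuations.

For a valuation $u$, let $\K_u$ be the one-step Kripke operation with the conditional literals frozen as in $u$. That is, $\K_u(g)(J)$ consists of
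\begin{itemize}
\item the literals true at $(J,g)$, and the conditional literals in $u(J)$;
\item $\neg\neg\varphi$, if $\varphi\in g(J)$;
\item $\varphi\wedge\psi$, if $\varphi,\psi\in g(J)$, and $\neg(\varphi\wedge\psi)$, if $\neg\varphi\in g(J)$ or $\neg\psi\in g(J)$;
\item $\forall x\varphi$, if $\varphi(\bar n)\in g(J)$ for all $n$, and $\neg\forall x\varphi$, if $\neg\varphi(\bar n)\in g(J)$ for some $n$.
\end{itemize}
This is a monotone operation on valuations, and it is also monotone in $u$.

\begin{de}[Support]
A valuation $u$ is supported iff
\begin{enumerate}[label=(S\arabic*)]
\item $u$ is basic and $b\leq u$;
\item $u\leq\K_u(u)$;
\item $u$ satisfies $\pr{C8}$, and it satisfies $\pr{C2}$ for conditional literals.
\end{enumerate}
\end{de}

Inspection of the clauses shows that $b$ is supported, that every member of $Y_{\Gamma_1}$ is supported, and that the union of a non-empty chain of supported valuations is supported. By Lemmas~\ref{basic} and~\ref{jump}, $\theta_Y(g)$ is supported whenever $g$ is sound and bounded.

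\begin{lem}\label{ext1}
Let $u$ be supported. The least fixed point $\bar u$ of $\K_u$ above $u$ belongs to $Y_{\Gamma_1}$ and has the same conditional literals as $u$.
\end{lem}
\begin{proof}
By (S2), iterating $\K_u$ from $u$ yields an increasing sequence $(u_\alpha)$ with limit $\bar u$. The conditional literals never change.

We show that each $u_\alpha$ is consistent. Limit stages are immediate. Suppose that $u_\alpha$ is consistent and $\chi,\neg\chi\in u_{\alpha+1}(J)$, with $\chi$ of least logical complexity. Then $\chi$ is not an atomic $\La$-sentence. Nor is it a conditional, since $u$ is consistent. If $\chi$ is $\T t$, a conjunction or a universal sentence, then $u_\alpha(J)$ contains a contradictory pair. If $\chi$ is $\neg\varphi$, then $\varphi\in u_\alpha(J)\subseteq u_{\alpha+1}(J)$, which contradicts the choice of $\chi$.

Now $\pr{C1}$ and $\pr{C2}$ follow from $\bar u=\K_u(\bar u)$ by induction on $\varphi$, with (S1) and (S3) covering the conditional literals. In particular $\bar u$ is basic. $\pr{C8}$ is inherited from $u$. The remaining principles of $\Gamma_1$ restate the equation $\bar u=\K_u(\bar u)$.
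\end{proof}

\begin{lem}\label{ext2}
Every supported valuation $u$ has an extension in $Y_{\Gamma_2}$.
\end{lem}
\begin{proof}
We define membership in $\hat u(J)$ by recursion on logical complexity, for all $J$ at once. A literal belongs to $\hat u(J)$ iff it is true at $(J,u)$. Double negations, conjunctions, universal sentences and the negations of the latter two are treated as $\pr{C3}$--$\pr{C7}$, $\pr U$ and $\pr E$ dictate. Finally,
\begin{align*}
\neg(\varphi\rightarrow\psi)\in\hat u(J)&\ \text{ iff }\ \neg(\varphi\rightarrow\psi)\in u(J);\\
(\varphi\rightarrow\psi)\in\hat u(J)&\ \text{ iff }\ (\varphi\rightarrow\psi)\in u(J)\text{, or for all }J'\sqsupseteq J:\ \varphi\in\hat u(J')\Rightarrow\psi\in\hat u(J').
\end{align*}
By induction, $\hat u$ is a valuation, $u\leq\hat u$ by (S2), $\pr{C1}$ holds by (S1), and $\pr{C2}$ holds by (S3). $\pr{C8}$ is inherited from $u$.

Consistency also follows by induction, and only the conditional needs comment. Let $\neg(\varphi\rightarrow\psi)\in u(J)$. Then $(\varphi\rightarrow\psi)\notin u(J)$, and $\varphi,\neg\psi\in u(J)\subseteq\hat u(J)$ by (S3). By the induction hypothesis $\psi\notin\hat u(J)$. Hence $(\varphi\rightarrow\psi)\notin\hat u(J)$.

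The last clause of the definition ensures that $\{\hat u\}$ satisfies \eqref{Icond}. So $\{\hat u\}$ validates $\Gamma_2$, and $\hat u\in Y_{\Gamma_2}$.
\end{proof}

\begin{prop}\label{fp1}
Let $\M$ be arbitrary and let $Y\subseteq\B$ be any set that includes $Y_{\Gamma_1}$ or $Y_{\Gamma_2}$. Then the minimal fixed point of $\theta_Y$ belongs to $Y_{\Gamma_1}\cap Y_{\Gamma_2}$, and hence to $Y$.
\end{prop}
\begin{proof}
By Lemma~\ref{ext1} or Lemma~\ref{ext2}, every supported valuation is bounded. In particular $b$ and $\emptyset$ are bounded, so $b\leq\theta_Y(\emptyset)\leq\theta_Y(b)$. Thus $b$ is sound and lies below the minimal fixed point $f$. Put
\begin{equation}\label{stages}
g_0:=b,\qquad g_{\alpha+1}:=\theta_Y(g_\alpha),\qquad g_\lambda:=\bigcup_{\alpha<\lambda}g_\alpha\quad\text{for limits }\lambda.
\end{equation}
This is an increasing sequence of sound valuations that reaches $f$. By induction each $g_\alpha$ is supported, and therefore bounded. So $f$ is bounded, and $f\in Y_{\Gamma_1}$ by Lemma~\ref{jump}(i). By both parts of Lemma~\ref{jump}, the set $\{\theta_Y(g)\mid g\text{ bounded}\}$ validates $\Gamma_2$. It contains $f$, so $f\in Y_{\Gamma_2}$.
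\end{proof}

\subsection{Self-sustaining sets}
The principle $\pr K$ calls for a different argument, because Lemma~\ref{jump} yields it only at admissible valuations. Here we keep the entire iteration inside $Y$.

\begin{de}
A set $Z\subseteq\B$ is self-sustaining iff it is closed under unions of non-empty chains and contains $\theta_W(g)$ whenever $g\in W\subseteq\B$ and $g\leq\theta_W(g)$.
\end{de}

\begin{prop}\label{fp2}
If $Z$ is self-sustaining and $Z\subseteq Y\subseteq\B$, then the minimal fixed point of $\theta_Y$ belongs to $Z$.
\end{prop}
\begin{proof}
Let $W:=Y\cup\{\emptyset\}$ and iterate $\theta_W$ from $\emptyset$. Every stage is sound. By induction every stage after the initial one belongs to $Z\subseteq W$. So the minimal fixed point of $\theta_W$ is in $Z$. By Lemma~\ref{basic}(i), $\theta_W$ and $\theta_Y$ agree on all valuations other than $\emptyset$. Neither operation fixes $\emptyset$, since $0=0$ is always true. Hence they have the same fixed points.
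\end{proof}

\begin{lem}\label{sustain}
$Y_{\Gamma_3}$ is self-sustaining. If $\M$ is locally finite, so is $Y_{\Gamma_4}$.
\end{lem}
\begin{proof}
Let $g\in W\subseteq\B$ and $g\leq\theta_W(g)$. By Lemma~\ref{jump}(i), $\theta_W(g)\in Y_{\Gamma_3}$. By both parts of that lemma, $\{\theta_W(h)\mid h\in W\}$ validates $\Gamma_4$, so $\theta_W(g)\in Y_{\Gamma_4}$ as well. It remains to consider chains.

Unions of chains of basic valuations are basic. Each closure condition in $\Gamma_3$, including $\pr E$, says that if finitely many given sentences belong to $g(J)$, then so do all or some of certain others. Such conditions are preserved under unions of non-empty chains.

For $\Gamma_4$, view valuations as elements of the compact space $2^{X\times\Sent}$. Being a basic valuation that satisfies $\Core$, $\pr N$ and $\pr K$ is a conjunction of conditions on finitely many coordinates each. It therefore holds throughout the closure $C$ of $Y_{\Gamma_4}$. We verify \eqref{Icond} for $C$. Let $g\in C$ and $(\varphi\rightarrow\psi)\notin g(J)$. Take a net $(g_i)$ in $Y_{\Gamma_4}$ that converges to $g$, with $(\varphi\rightarrow\psi)\notin g_i(J)$ for all $i$. Choose $J_i\sqsupseteq J$ and $g_i\leq h_i\in Y_{\Gamma_4}$ with $\varphi\in h_i(J_i)$ and $\psi\notin h_i(J_i)$. By local finiteness and compactness there is a subnet on which $J_i$ has a constant value $J'$ and $h_i$ converges to some $h\in C$. Then $g\leq h$, $\varphi\in h(J')$ and $\psi\notin h(J')$.

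So $C$ validates $\Gamma_4$, whence $C=Y_{\Gamma_4}$ by maximality. Since a chain converges to its union, the claim follows.
\end{proof}

\section{The Limits of Compositionality}\label{limits}
We use the following form of the diagonal lemma. For every primitive recursive function $F(e,\vec n)$ there is a term $t(\vec x)$ whose value at $\vec n$ is $F(t,\vec n)$.\footnote{Let $d(e)$ be the result of substituting $\bar e$ for the variable $y$ in the term $e$. Let $p$ be the symbol for $(e,\vec n)\mapsto F(d(e),\vec n)$, and let $e_0$ be the term $p(y,\vec x)$. Then $t:=p(\bar e_0,\vec x)$ is as required.} In particular, given a way of building a sentence $\gamma$ from a term $t(x)$, we may choose $t$ so that
\begin{equation}\label{gamma}
\val(t(\bar n))=\gamma_n,\qquad\text{where }\gamma_0:=\gamma\text{ and }\gamma_{n+1}:=\T t(\bar n).
\end{equation}
Then $\gamma_{n+1}$ and $\Tq{\gamma_n}$ are true at the same points. For $w=(J,g)$ we write $\T_w$ for $g(J)$.

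Our first result adapts McGee's argument. It applies even to fixed points that are not admissible.

\begin{prop}\label{mcgee}
If every member of $Y\subseteq\B$ satisfies $\pr N$ and $\pr U$, then $\theta_Y$ has no consistent fixed point.
\end{prop}
\begin{proof}
Let $f$ be a consistent fixed point, and let $\gamma$ be $\nn\forall x\,\T t(x)$ with $t$ as in \eqref{gamma}. Suppose that $f\leq h\in Y$ and $(J,h)\Vdash\forall x\,\T t(x)$. Then $h(J)$ contains every $\gamma_n$. By $\pr U$ it contains $\forall x\,\T t(x)$. It also contains $\neg\bot$, since $f(J)$ does. By $\pr N$ it contains $\neg\gamma$, contradicting $\gamma_0\in h(J)$.

So there is no such pair $(J,h)$, and $\gamma\in\theta_Y(f)(J)=f(J)$ for all $J$. By induction, $\gamma_n\in f(J)$ for all $n$. By Lemma~\ref{basic}(iii) some $h\in Y$ extends $f$. But then $(J,h)\Vdash\forall x\,\T t(x)$ after all.
\end{proof}

In the next three results $Y$ is a Kripkean structure and $v,w$ are points of $Y$. By persistence and naivity at the least valuation,
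\begin{equation}\label{nec}
\varphi\text{ is valid}\quad\text{iff}\quad\varphi\in\T_w\text{ for all }w\quad\text{iff}\quad\Tq\varphi\text{ is valid}.
\end{equation}
Moreover, $w\Vdash\nn\varphi$ iff $\varphi$ is true at no $v\geq w$. So $\nn\nn\varphi$ is valid iff every point lies below one at which $\varphi$ is true.

\begin{lem}\label{aux}
\begin{enumerate}[label=(\roman*)]
\item If $\pr K$ is valid, so is $\pr N$.
\item Let $\pr N$ be valid. If $\chi\in\T_w$, then neither $\nn\chi$ nor $\neg\neg\nn\chi$ is in $\T_w$. Consequently, if one of these two is in $\T_w$, then $w\Vdash\nn\Tq\chi$.
\item Let $\pr I$ be valid. If $w\Vdash\nn\Tq\chi$, then $\nn\chi\in\T_w$. If $\Tq\varphi\rightarrow\Tq\psi$ is valid, so is $\varphi\rightarrow\psi$.
\item Let $\pr N$ and $\pr I$ be valid. If $\nn\nn\chi$ is valid, so is $\nn\nn\Tq\chi$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The sentence $\varphi\rightarrow(\neg\psi\rightarrow\neg(\varphi\rightarrow\psi))$ is valid, so it belongs to every $\T_w$. Apply $\pr K$ twice.

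(ii) Since $\neg\bot\in\T_w$, $\pr N$ gives $\neg\nn\chi\in\T_w$, and $\T_w$ is consistent. The second claim follows by applying the first to each $v\geq w$.

(iii) If $w\Vdash\nn\Tq\chi$, then vacuously $w\Vdash\Tq\chi\rightarrow\Tq\bot$, and $\pr I$ applies. The second claim follows from $\pr I$ and \eqref{nec}.

(iv) If $w\Vdash\nn\Tq\chi$, then $\nn\chi\in\T_w$ by (iii), while $\nn\nn\chi\in\T_w$ by \eqref{nec}. This contradicts (ii).
\end{proof}

\begin{prop}\label{forbid}
No Kripkean structure validates
\begin{enumerate}[label=(\roman*)]
\item $\pr N$ together with $\pr R^+$ or with $\pr R^-$;
\item $\pr I$ together with any one of $\pr R^+,\pr R^-,\pr D^+,\pr D^-$;
\item $\pr N$, $\pr I$ and $\pr E$ together.
\end{enumerate}
\end{prop}
\begin{proof}
Take Curry sentences $\kappa:=\nn\T s$ and $\rho:=\nn\neg\T r$, where $\val(s)=\kappa$ and $\val(r)=\neg\rho$. There is a point $w$ with $\kappa\in\T_w$, that is, with $w\Vdash\T s$. For otherwise $\kappa$ would be valid, and so would belong to every $\T_w$. Similarly there is a point $v$ with $\neg\neg\rho\in\T_v$, that is, with $v\Vdash\neg\T r$. For otherwise $\rho$, and hence $\neg\neg\rho$, would be valid.

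(i) $\pr R^+$ gives $\T s\in\T_w$, and then $\kappa\notin\T_w$ by Lemma~\ref{aux}(ii). Likewise $\pr R^-$ gives $\neg\T r\in\T_v$, and then $\neg\neg\rho\notin\T_v$.

(ii) We use the second claim of Lemma~\ref{aux}(iii). Under $\pr R^+$, the sentence $\Tq{\neg\kappa}\rightarrow\Tq{\Tq{\neg\kappa}}$ is valid, and hence so is $\neg\kappa\rightarrow\Tq{\neg\kappa}$. Under $\pr R^-$, the sentence $\Tq{\neg\kappa}\rightarrow\Tq{\neg\Tq\kappa}$ is valid, and hence so is $\neg\kappa\rightarrow\neg\Tq\kappa$. Now $w\Vdash\neg\kappa$, because $w\Vdash\T s$. In either case we get $\neg\kappa\in\T_w$, contradicting consistency.

Under $\pr D^+$, the sentence $\Tq{\T s}\rightarrow\Tq\kappa$ is valid, and hence so is $\T s\rightarrow\kappa$. This gives $w\Vdash\bot$. Under $\pr D^-$, the sentence $\Tq{\neg\T r}\rightarrow\Tq{\neg\neg\rho}$ is valid, and hence so is $\neg\T r\rightarrow\neg\neg\rho$. This gives $v\Vdash\bot$.

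(iii) Let $\gamma$ be $\exists x\,\nn\T t(x)$ with $t$ as in \eqref{gamma}. It is true at a point iff some $\nn\gamma_{n+1}$ is. We claim that $\nn\nn\gamma$ is valid. Let $w$ be any point. If $w\Vdash\nn\gamma_1$, then $w\Vdash\gamma$. Otherwise $\gamma\in\T_v$ for some $v\geq w$. By $\pr E$ there is an $n$ with $\neg\neg\nn\gamma_{n+1}\in\T_v$. By Lemma~\ref{aux}(ii), $v\Vdash\nn\gamma_{n+2}$, so $v\Vdash\gamma$. This proves the claim.

By Lemma~\ref{aux}(iv), every $\nn\nn\gamma_n$ is now valid. So $\gamma$ is true at no point, contrary to the claim.
\end{proof}

A suitable base structure can supply the witnesses that $\pr E$ supplied in the last argument. This is why $\Gamma_4$ requires an assumption on $\M$.

\begin{prop}\label{badbase}
Let $\La$ have one further predicate $P$. Let $\M_\infty$ consist of a chain $J_0\sqsubseteq J_1\sqsubseteq\cdots$, where $J_k$ gives $P$ the extension $\{m\mid m<k\}$ and the empty anti-extension. No Kripkean structure over $\M_\infty$ validates $\Core\cup\{\pr N,\pr I\}$.
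\end{prop}
\begin{proof}
Suppose that one does. Write $\varphi\lhd\psi$ if every point at which $\varphi$ is true lies below one at which $\psi$ is true. This relation is transitive, and
\begin{equation}\label{lhd}
\varphi\lhd\psi\quad\text{implies}\quad\Tq\varphi\lhd\Tq\psi.
\end{equation}
Indeed, if $\varphi\lhd\psi$, then $\nn(\varphi\wedge\nn\psi)$ is valid and so belongs to every $\T_w$. Suppose that $\varphi\in\T_w$ and $w\Vdash\nn\Tq\psi$. Then $\varphi\wedge\nn\psi\in\T_w$ by Lemma~\ref{aux}(iii) and $\pr{C4}$. This contradicts Lemma~\ref{aux}(ii).

Let $\gamma$ be $\forall x(Px\vee\nn\T t(x))$ with $t$ as in \eqref{gamma}. It is true at $(J_k,g)$ iff $\nn\gamma_{m+1}$ is true there for all $m\geq k$. We show that $\gamma_1\lhd\gamma$. Let $\gamma\in g(J_k)$ and $m\geq k$. By $\pr{C6}$ and $\pr{C5}$, the set $g(J_k)$ contains $\neg\neg P\bar m$ or $\neg\neg\nn\gamma_{m+1}$. The first is excluded because $g$ is basic. So $(J_k,g)\Vdash\nn\gamma_{m+2}$ by Lemma~\ref{aux}(ii). As this holds for all $m\geq k$, we obtain $(J_{k+1},g)\Vdash\gamma$.

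By \eqref{lhd} and transitivity, $\gamma_{n+1}\lhd\gamma$ for all $n$. If $\nn\gamma$ were true at a point, then every $\nn\gamma_{n+1}$ would be true there, and so would $\gamma$. Hence $\nn\nn\gamma$ is valid. By Lemma~\ref{aux}(iv) so is every $\nn\nn\gamma_n$. But then $\gamma$ is true at no point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) If $\Gamma\subseteq\Gamma_i$, then $Y_{\Gamma_i}\subseteq Y_\Gamma$. For $i=1,2$ apply Proposition~\ref{fp1}. For $i=3,4$ apply Proposition~\ref{fp2} and Lemma~\ref{sustain}. Restricting to the valuations above $f$ does not affect truth at the remaining points, so $\Gamma$ stays valid.

(ii) Let $\Gamma'$ be the set of all principles valid in some given Kripkean structure. Suppose first that $\pr N\in\Gamma'$. Then $\pr U,\pr R^\pm\notin\Gamma'$ by Propositions~\ref{mcgee} and~\ref{forbid}(i). So $\Gamma'\subseteq\Gamma_3$ unless $\pr I\in\Gamma'$. In the latter case $\pr D^\pm,\pr E\notin\Gamma'$ by Proposition~\ref{forbid}(ii) and (iii), so $\Gamma'\subseteq\Gamma_4$.

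Suppose next that $\pr N\notin\Gamma'$. Then $\pr K\notin\Gamma'$ by Lemma~\ref{aux}(i). So $\Gamma'\subseteq\Gamma_1$ unless $\pr I\in\Gamma'$. In the latter case $\Gamma'\subseteq\Gamma_2$ by Proposition~\ref{forbid}(ii).

(iii) By (i) and (ii) we need only consider subsets of $\Gamma_4$ that are contained in neither $\Gamma_2$ nor $\Gamma_3$. Such a set contains $\pr I$ and one of $\pr N,\pr K$. Apply Lemma~\ref{aux}(i) and Proposition~\ref{badbase}.
\end{proof}

\subsection{Applications to saturated valuations}
Stern's admissibility conditions are formulated in terms of three logics: strong Kleene logic $\pr{K3}$, Nelson's logic $\pr{N3}$, and the logic $\pr{K3T}$ of naive truth. The last adds to $\pr{K3}$ rules for passing from $\varphi$ to $\Tq\varphi$, and from $\neg\varphi$ to $\neg\Tq\varphi$, on either side of a sequent. A valuation $g$ is \emph{$L$-saturated} iff, for every $L$-derivable finite sequent of sentences $\Delta\Rightarrow\Delta'$ and every $J$, if $\Delta\subseteq g(J)$, then $\Delta'$ meets $g(J)$. Let $\Sat(L)$ be the set of basic $L$-saturated valuations. Let $\Sat^\omega(L)$ consist of those that also satisfy $\pr U$ and $\pr E$.

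Stern's four compact conditions correspond to $\B$ and the three sets $\Sat(L)$. His announcement concerns the sets $\Sat^\omega(L)$.

\begin{cor}\label{sat}
Let $\M$ be any base structure.
\begin{enumerate}[label=(\roman*)]
\item The minimal fixed point of $\theta_Y$ belongs to $Y$ if $Y$ is $\B$, $\Sat(\pr{K3})$, $\Sat(\pr{K3T})$, $\Sat^\omega(\pr{K3})$ or $\Sat^\omega(\pr{K3T})$.
\item The same holds for $\Sat(\pr{N3})$, and for the set of its members that satisfy $\pr E$.
\item For no $Y\subseteq\Sat^\omega(\pr{N3})$ does $\theta_Y$ have a consistent fixed point.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Let $g\in Y_{\Gamma_1}$ and read conditional formulas as atomic, which $\pr{C2}$ permits. Then $g(J)$ is the set of sentences true in a strong Kleene model over $\omega$ in which truth is naive. The rules of $\pr{K3T}$ are sound for this model. So each of the five sets includes $Y_{\Gamma_1}$, and Proposition~\ref{fp1} applies.

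(ii) Saturation and $\pr E$ are preserved under unions of non-empty chains. For $g\in W\subseteq\B$, the valuation $\theta_W(g)$ satisfies $\pr E$, and it is $\pr{N3}$-saturated because $\pr{N3}$ is sound for constant domain Kripke models \citep{tho69}. So both sets are self-sustaining, and Proposition~\ref{fp2} applies.

(iii) The sequent $\varphi,\neg\psi\Rightarrow\neg(\varphi\rightarrow\psi)$ is derivable in $\pr{N3}$. So Proposition~\ref{mcgee} applies.
\end{proof}

\section{Complexity}\label{complexity}
Adapting an argument of \citet{wel15}, \citet[Section~8]{ste24} argues that his fixed points are $\Pi^1_1$-hard. He also states that the jump has a $\Pi^1_1$ definition, which would provide a matching upper bound. However, conditionals can be nested in antecedents, and each nesting contributes an alternation of set quantifiers. The same phenomenon underlies the result of \citet{sta79} on intuitionistic propositional logic.

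In this section $\La$ has no further predicates and $X$ consists of the standard interpretation alone, so valuations are sets of sentences. Call an operator $\Psi$ on $\mathcal P(\omega)$ \emph{uniformly analytical} iff there is a primitive recursive sequence of formulas $\psi_n(Z_0)$ of second-order arithmetic such that $n\in\Psi(S)$ iff $\psi_n(S)$ is true. Let $\mathcal I$ be the class of sets that are many-one reducible to the least fixed point of some monotone, uniformly analytical operator.

\begin{thm}\label{cplx}
Let $Y$ be $\B$ or $Y_{\Gamma_1}$. The minimal fixed point $f$ of $\theta_Y$ is many-one complete for $\mathcal I$. In particular, true second-order arithmetic is reducible to $f$, and $f$ is not $\Pi^1_n$ for any $n$.
\end{thm}
\begin{proof}
Membership in $Y$ is arithmetical in the $\Delta^1_1$ set $b$. So Definition~\ref{truth} translates each sentence $\varphi$, primitive recursively, into a second-order formula expressing $\varphi\in\theta_Y(Z_0\cap\Sent)$. Hence $f\in\mathcal I$. The last sentence of the theorem follows from completeness by considering a constant operator. It remains to reduce the least fixed point of a given monotone $\Psi$, with formulas $\psi_n$, to $f$.

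\emph{Coding sets.} Choose a term $r(x,y)$ whose value at $(i,m)$ is the truth-teller $\tau_{i,m}:=\T r(\bar i,\bar m)$. We say that column $i$ \emph{codes} $Z$ in $h$ iff $h$ contains $\tau_{i,m}$ for all $m\in Z$ and $\neg\tau_{i,m}$ for all $m\notin Z$. The column is \emph{blank} in $h$ iff $h$ contains none of the sentences $\tau_{i,m}$, $\neg\tau_{i,m}$, $\neg\neg\tau_{i,m}$. Both $\theta_Y$ and the operations $\K_u$ keep blank columns blank. We claim:
\begin{itemize}
\item[$(\ast)$] Let $h$ be supported or in $Y$, let column $i$ be blank in $h$, and let $Z\subseteq\omega$. Then $h$ has an extension in $Y$ with the same conditionals, in which column $i$ codes $Z$ and all other blank columns are still blank.
\end{itemize}
Add the required literals to $h$. The result $u$ is basic, so it will do if $Y=\B$. If $Y=Y_{\Gamma_1}$, then $h$ is supported. So is $u$, since the new literals are true at $u$. We then take $\bar u$ from Lemma~\ref{ext1}.

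Let $r'(x,y)$ be a term with value $\neg\neg\tau_{i,m}$ at $(i,m)$, and put
\begin{align*}
\pr{Tot}_i&:=\forall y\,(\T r(\bar i,y)\vee\neg\T r(\bar i,y)),\\
\pr{Used}_i&:=\exists x\exists y\,\bigl(x>\bar i\wedge(\T r(x,y)\vee\neg\T r(x,y)\vee\T r'(x,y))\bigr).
\end{align*}
At $h\in Y$ the first is true iff column $i$ codes a set. The second is true iff some column beyond $i$ is not blank.

\emph{Coding quantifiers.} Write $\psi_n$ in the form $\neg\exists Z_1\neg\exists Z_2\cdots\neg\exists Z_k\,A_k$, where $A_k(Z_0,\dots,Z_k)$ is arithmetical and built up using $\neg,\wedge,\forall$. Put $A_{i-1}:=\neg\exists Z_iA_i$, so that $A_0$ is equivalent to $\psi_n$. Obtain $A_k^*$ from $A_k$ by replacing each $t\in Z_i$ with $\T r(\bar i,t)$, and put
\[
A^*_{i-1}:=(\pr{Tot}_i\wedge A^*_i)\rightarrow\pr{Used}_i .
\]
Suppose that in $h\in Y$ the columns $0,\dots,i$ code $Z_0,\dots,Z_i$ and all later columns are blank. Then
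\begin{equation}\label{transl}
h\Vdash A_i^*\quad\text{iff}\quad A_i(Z_0,\dots,Z_i)\text{ is true}.
\end{equation}
For $i=k$ this holds because all the relevant atoms have classical values. For the step from $i$ to $i-1$, note that $A^*_{i-1}$ fails at $h$ iff $A_i^*$ is true at some extension in $Y$ in which column $i$ codes a set and all later columns are blank. By the induction hypothesis and $(\ast)$, this happens iff $A_i(Z_0,\dots,Z_i)$ is true for some $Z_i$.

\emph{Coding the induction.} By the diagonal lemma there is a term $s(y)$ whose value at $n$ is
\[
\sigma_n:=\pr{Tot}_0\rightarrow\bigl(\pr{Used}_0\vee\exists y(\T s(y)\wedge\neg\T r(\bar0,y))\vee A_0^*\bigr),
\]
where $A^*_0$ is obtained from $\psi_n$. Put $S(g):=\{n\mid\sigma_n\in g\}$. Let $g$ be supported, with all columns blank. By \eqref{transl}, $\sigma_n\in\theta_Y(g)$ iff $\psi_n(Z)$ holds whenever $g\subseteq h\in Y$, column $0$ codes $Z$ in $h$, the later columns are blank in $h$, and $S(h)\subseteq Z$. Every such $Z$ includes $S(g)$. Conversely, by $(\ast)$ every $Z\supseteq S(g)$ arises in this way, because the $\sigma_m$ are conditionals. Since $\Psi$ is monotone, it follows that
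\[
S(\theta_Y(g))=\bigcap_{Z\supseteq S(g)}\Psi(Z)=\Psi(S(g)).
\]
The stages $g_\alpha$ in \eqref{stages} are supported and have only blank columns, and $S(g_0)=\emptyset$. So $S(g_\alpha)$ is the $\alpha$-th stage of the induction determined by $\Psi$, and $S(f)$ is its least fixed point. The map $n\mapsto\sigma_n$ is the desired reduction.
\end{proof}

\section{Conclusion and Outlook}
Compactness is not needed for a Kripkean theory of truth with an adequate conditional. Over any ground model, the only obstacles to validating the principles we have considered are those of Propositions~\ref{mcgee} and~\ref{forbid}, together with the fact that $\pr K$ implies $\pr N$. They leave exactly four maximal options. In particular, one has to choose between a truth predicate that commutes with the universal quantifier and one that is closed under modus ponens.

Some questions remain. We have shown that $\Gamma_4$ can be realized over all locally finite base structures and not over $\M_\infty$, but we have not characterized the base structures over which it can be realized. We have determined the complexity of the minimal fixed point only for $\B$ and $Y_{\Gamma_1}$, and we have not treated Stern's modal extension of the framework. Finally, each $\Gamma_i$ yields an axiomatic theory over $\pr{N3}$, with full induction and with the rules from $\varphi$ to $\Tq\varphi$ and back. By Theorem~\ref{main} and \eqref{nec} these four theories have standard models. It would be interesting to know their proof-theoretic strength.

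\end{document}
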